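# Pathwise conditional propagation of chaos at the central limit rate when the common noise is created by jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bally and Löcherbach bound, at a fixed time, the Wasserstein distance between a particle system with a collective random input and its conditional McKean–Vlasov limit. Their theorem needs a one-step coupling hypothesis, which we show fails whenever the input has jumps. We remove this hypothesis and compare whole trajectories in the supremum norm. The rate is $N^{-1/2}$ for continuous inputs and $N^{-1/2}\log^4N$ for inputs with bounded jumps, where a logarithmic loss is unavoidable. For spiking neurons with reset, the same method improves the known rate $N^{-1/10}\log^{1/5}N$ to $N^{-1/2}\log^5N$.

## 1. Setting and results

### 1.1 The systems

Time runs over $[0,1]$; any finite horizon reduces to this by scaling. Let $N\ge2$ and $\mu_t(g)=N^{-1}\sum_jg(X^j_t)$. The particles $X^i\in\mathbb R^d$ and the collective input $S\in\mathbb R^q$, with $S_0=0$, satisfy

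$$
\begin{aligned}
dX^i_t&=\sigma_0\,dt+\sigma_1\,dB^i_t+\int c(u,\cdot)\,\tilde\Pi^i(dt,du)+\sigma_2\,dS_t,\\
dS_t&=\frac1{\sqrt N}\sum_{j=1}^N\Big(\bar\sigma(X^j_{t-})\,d\bar B^j_t+\int\bar c(u,X^j_{t-})\,\tilde M^j(dt,du)\Big).
\end{aligned}\tag{1}
$$

The coefficients $\sigma_0,\sigma_1,c,\sigma_2$ are evaluated at $(X^i_{t-},\mu_{t-}(\varphi))$. The $B^i,\bar B^i$ are Brownian motions, and the $\tilde\Pi^i,\tilde M^i$ are compensated Poisson measures with intensities $dt\,\nu(du)$ and $dt\,\bar\nu(du)$. These noises are independent and adapted to a filtration $(\mathcal F_t)$, and their increments after $t$ are jointly independent of $\mathcal F_t$. The $X_0^i$ are i.i.d. in $L^2$, and $X$ is any adapted solution. We assume:

**(A1)** $\sigma_0,\sigma_1,\sigma_2,\varphi$ are Lipschitz and $\sigma_2$ is bounded. The map $(x,y)\mapsto c(\cdot,x,y)$ is Lipschitz into $L^2(\nu)$ and has linear growth in $L^4(\nu)$.

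**(A2)** $f=\bar\sigma\bar\sigma^\top+\int\bar c\,\bar c^\top d\bar\nu$ is Lipschitz, and $f_*\mathrm{Id}\le f\le f^*\mathrm{Id}$ with $0<f_*\le1$.

The functions $\bar\sigma,\bar c$ need only be measurable. This setting includes the system of [1, Section 6].

The limit $\hat X$ is obtained by replacing $\mu_t$ by $\hat\mu_t=\mathcal L(\hat X^1_t\mid W)$ and $dS_t$ by $\hat\mu_t(f)^{1/2}dW_t$. Here $W$ is a Brownian motion independent of the $X_0^i,B^i,\Pi^i$.

We also treat the neuron model of [3]:

$$
dV^i_t=\sigma_0(V^i_t)\,dt-V^i_{t-}\int 1_{\{z\le f(V^i_{t-})\}}\,\bar\pi^i(dt,dz)+\frac1{\sqrt N}\sum_{j\ne i}\int u\,1_{\{z\le f(V^j_{t-})\}}\,\pi^j(dt,dz,du).\tag{2}
$$

The $\pi^i$ are independent Poisson measures with intensity $dt\,dz\,\bar\nu(du)$, $z\ge0$, and $\bar\pi^i$ is the projection of $\pi^i$ on $(t,z)$. The $V_0^i$ are i.i.d. in $L^2$. We assume:

**(B)** $\sigma_0$ is Lipschitz, $f\in C^1$, $0<f_*\le f\le f^*$ and $|f'(v)|\le C/(1+|v|)$. The probability measure $\bar\nu$ has mean $0$, variance $1$ and an exponential moment.

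In the limit $\hat V$, the last term of (2) is replaced by $\mathbb E[f(\hat V^1_t)\mid W]^{1/2}dW_t$. Both limit equations are well posed by Picard iteration. For $\hat V$, one iterates on the common input and uses (11) below.

Define the path distance

$$
\mathbb W_p(X,Y)=\inf_{\text{couplings}}\Big(\frac1N\sum_{i=1}^N\mathbb E\sup_{t\le1}|X^i_t-Y^i_t|^p\Big)^{1/p}.
$$

It dominates the fixed-time distance $\mathcal W_p(X_t,Y_t)$ used in [1], which is defined without the supremum.

### 1.2 Best previously known results

The main theorem of Bally and Löcherbach [1, Theorem 3.6] gives $\mathcal W_2^2(X_t,\hat X_t)\le C(N^{-1}+\bar\varepsilon_N)$ in this setting, for dyadic Euler schemes and for their limits. It assumes that, with all positions frozen,

$$
W_2^2\big(\mathcal L(S_h),\mathcal N(0,\operatorname{Cov}S_h)\big)\le h\,\bar\varepsilon_N\quad\text{for all }h>0,\qquad\bar\varepsilon_N\to0.\tag{3}
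$$

For $\bar c=0$ this yields the fixed-time rate $N^{-1/2}$.

*Hypothesis (3) fails whenever the input has jumps.* Freeze all particles at a point $x$ with $\int|\bar c(u,x)|^2\bar\nu(du)>0$, fix $N$, and let $h\downarrow0$. For any $\eta>0$, jumps with $|\bar c|>\eta$ occur with vanishing probability and have compensator $O(h)$. The other jumps contribute variance $\int|\bar c|^21_{\{|\bar c|\le\eta\}}d\bar\nu$ to $h^{-1/2}S_h$. So the jump part of $h^{-1/2}S_h$ tends to $0$ in probability. By lower semicontinuity,

$$
\bar\varepsilon_N\ge W_2^2\big(\mathcal N(0,\bar\sigma\bar\sigma^\top(x)),\mathcal N(0,f(x))\big),
$$

a positive number independent of $N$.

The verification of (3) in [1, Section 5] requires fourth moments of order $h^2$, whereas jumps give at least order $h$. Hence the fixed-time rate stated for jump inputs in [1, Theorem 6.1] does not follow from the argument given there. The sequel [2] treats multilinear inputs in discrete time, again at a fixed time.

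For (2), Erny, Löcherbach and Loukianova [3, Theorem 2.1] prove the pathwise rate $N^{-1/10}\log^{1/5}N$. They use a weaker, bounded metric, and their assumptions imply (B). Erny [4] obtains the rate $N^{-1/2}$ for weak errors in diffusive mean-field models. For scalar Lévy-driven equations, Fournier [5] obtains a pathwise error of the order of the square root of the jump size, which corresponds to $N^{-1/4}$ here.

### 1.3 New results

Put $\Lambda(R)=\sup_x\int|\bar c(u,x)|^21_{\{|\bar c(u,x)|>R\}}\bar\nu(du)$. Constants $C$ and $c_0>0$ depend only on the model and may change from line to line.

**Theorem 1.** *Under (A1) and (A2), for every $R\ge1$,*

$$
\mathbb W_2(X,\hat X)\le C\Big(\frac{R\log^4N}{\sqrt N}+\Lambda(R)^{1/2}\Big).
$$

*In particular, the rate is $N^{-1/2}\log^4N$ if $\bar c$ is bounded, and $N^{1/p-1/2}\log^4N$ if $\Lambda(R)\le CR^{2-p}$ with $p>2$. If $\bar c=0$, then $\mathbb W_2(X,\hat X)\le CN^{-1/2}$.*

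*The same bounds hold between the Euler schemes of step $2^{-n}$ for $X$ and $\hat X$, uniformly in $n$.*

**Theorem 2.** *Under (B), $\mathbb W_1(V,\hat V)\le CN^{-1/2}\log^5N$.*

**Theorem 3.** *There are systems (1) satisfying (A1) and (A2), with coefficients independent of $N$, for which the following hold for large $N$.*

* *(a) $\bar c$ is constant and $\mathbb W_2(X,\hat X)\ge c_0N^{-1/2}\log N$.*
* *(b) For a given $p>2$, $\Lambda(R)\le CR^{2-p}$ and $\mathbb W_2(X,\hat X)\ge c_0N^{1/p-1/2}$.*
* *(c) $|\bar c|=1$ and, at time $1$, $\mathcal W_2(X_1,\hat X_1)\ge c_0N^{-1/2}\log^{1/2}N$.*

*Moreover, under (B) one always has $\mathbb W_1(V,\hat V)\ge c_0N^{-1/2}$ for large $N$.*

Thus the powers of $N$ obtained for jump inputs are optimal. Under our hypotheses a logarithm is needed even at a fixed time. We do not determine the optimal power of the logarithm, nor whether it can be removed at a fixed time when $\bar c$ is Lipschitz. We consider only Brownian common noise.

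**Method.** As in Komlós–Major–Tusnády [6], we couple at all dyadic scales. We attach a Brownian motion to each dyadic interval, so that consecutive scales are close in Cameron–Martin norm. This coupling anticipates the future, so Itô calculus cannot compare the corresponding solutions directly. Lemma 5 reduces the comparison to an adapted one. The errors are then summed as in stochastic sewing [7, 1].

## 2. Two Gaussian lemmas

For probability measures $\lambda,\gamma$ and $\alpha\ge0$, put

$$
\mathsf d_\alpha(\lambda,\gamma)=\int(d\lambda-e^\alpha d\gamma)_++\int(d\gamma-e^\alpha d\lambda)_+ .
$$

This is the symmetrised "hockey-stick" divergence. The following properties are immediate from the definition.

* **(D1)** It is jointly convex, is nonincreasing in $\alpha$, and does not increase under measurable maps.
* **(D2)** $\mathsf d_{\alpha+\alpha'}(\lambda,\lambda')\le e^{\alpha+\alpha'}\big(\mathsf d_\alpha(\lambda,\gamma)+\mathsf d_{\alpha'}(\gamma,\lambda')\big)$.
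* **(D3)** For two laws on a product space with the same first marginal, it equals the average of $\mathsf d_\alpha$ between the conditional laws.

We write $|\cdot|_H$ for the Cameron–Martin norm. For Brownian motion or a Brownian bridge, $|v|_H^2=\int|\dot v|^2dt$. Let $\Phi$ be the standard normal distribution function.

**Lemma 4.** *Let $\gamma$ be a centred Gaussian measure on a separable Banach space and $\xi$ a random element of that space. Let $\mathcal H$ be a $\sigma$-field, $\lambda=\mathcal L(\xi\mid\mathcal H)$, and $U$ a uniform variable independent of $(\xi,\mathcal H)$. There is a Borel function $\xi'$ of $(\xi,\lambda,U)$ which has law $\gamma$, is independent of $\mathcal H$, and satisfies*

$$
\mathbb P(|\xi-\xi'|_H>3\alpha\mid\mathcal H)\le\mathsf d_\alpha(\lambda,\gamma).
$$

*Proof.* First fix $\lambda$. For an open set $A$, let $A^t$ be its enlargement by the closed Cameron–Martin ball of radius $t$, which is compact. The Gaussian isoperimetric inequality [9] states that $\gamma(A)=\Phi(z)$ implies $\gamma(A^t)\ge\Phi(z+t)$.

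Since $1-\Phi(|z|)\le\frac12e^{-z^2/2}$, the derivative of $\log(\Phi/(1-\Phi))$ is at least $\sqrt{2/\pi}>2/3$. So, from $z$ to $z+3\alpha$, either $\Phi$ grows by a factor at least $e^\alpha$, or $1-\Phi$ shrinks by such a factor. Therefore

$$
\gamma(A^{3\alpha})\ge\min\{e^\alpha\gamma(A),\,1-e^{-\alpha}\gamma(A^c)\}\ge\lambda(A)-\mathsf d_\alpha(\lambda,\gamma).
$$

By Strassen's theorem [10, Theorem 11], this inequality for all open $A$ gives a coupling of $\lambda$ and $\gamma$ under which the closed set $\{|\xi-\xi'|_H\le3\alpha\}$ has mass at least $1-\mathsf d_\alpha(\lambda,\gamma)$.

The pairs consisting of $\lambda$ and such a coupling form a Borel set with nonempty compact sections. Hence the coupling can be chosen as a Borel function of $\lambda$. Use $U$ to sample its second coordinate given that the first equals $\xi$. ∎

The next lemma is an elementary variant of the Ornstein–Uhlenbeck argument of Ambrosio, Bruè and Trevisan [8]. For a Brownian motion $w$, put $w_\theta=w\cos\theta+w^\circ\sin\theta$, where $w^\circ$ is a Brownian motion independent of everything else.

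**Lemma 5.** *Let $w,w'$ be arbitrarily coupled Brownian motions on an interval, and let $D$ be a measurable pseudometric on path space. For $0<\theta\le1$ and $p\in\{1,2\}$,*

$$
\mathbb E\big[D(w,w')^p;\ |w-w'|_H\le\theta\big]\le8\,\mathbb E\,D(w,w_\theta)^p.
$$

*Proof.* Let $K_v$ be the law of $v\cos\theta+w^\circ\sin\theta$. If $|v-v'|_H\le\theta$, the Cameron–Martin formula shows that $K_v\wedge K_{v'}$ has mass

$$
2\Phi\big(-\tfrac12|v-v'|_H\cot\theta\big)\ge2\Phi(-\tfrac12)>\tfrac12 .
$$

Integrating $D(v,v')^p\le2D(v,\cdot)^p+2D(v',\cdot)^p$ against this measure gives

$$
D(v,v')^p\le4\int D(v,\cdot)^p\,dK_v+4\int D(v',\cdot)^p\,dK_{v'}.
$$

Substitute $(w,w')$ and take expectations. ∎

## 3. A hierarchy of Brownian motions

The *individual noises* are the $B^i,\Pi^i$ for (1) and the $\bar\pi^i$ for (2). Let $\mathcal I$ be the $\sigma$-field they generate on all of $[0,1]$, and put $\mathcal G_t=\mathcal F_t\vee\mathcal I$. We write $\mathbb E_a,\mathbb P_a$ for conditioning on $\mathcal F_a$. In this section and the next we assume:

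**(Z)** $Z$ is an $\mathbb R^q$-valued, $(\mathcal F_t)$-adapted, square-integrable $(\mathcal G_t)$-martingale. It satisfies $Z_0=0$ and $|\Delta Z|\le\varepsilon$, and its predictable bracket in $(\mathcal F_t)$ is $t\,\mathrm{Id}$.

We take $\varepsilon$ smaller than a constant $\varepsilon_0(q)$ and put $\ell=\log(1/\varepsilon)$.

A dyadic interval $I=[a,b]$ of level $k$ has length $\delta=2^{-k}$, midpoint $s$ and halves $I_-,I_+$. Write $Z(I)=Z_b-Z_a$. Attach to each $I$ two independent uniform variables $U_I,U_I'$, and add them to both filtrations at time $b$. This preserves (Z).

We use Freedman's inequality in continuous time [11]. If a martingale $M$ starts at $0$, has jumps bounded by $K$ and satisfies $\langle M\rangle\le v$, then

$$
\mathbb P(\sup|M|\ge x)\le2\exp\Big(-\frac{x^2}{2(v+Kx)}\Big).
$$

**Lemma 6.** *Suppose $h=\delta/2\ge\varepsilon^2\ell^3$. Let $g\sim\mathcal N(0,h\,\mathrm{Id})$ be independent of $\mathcal G_s$, and put $y=Z(I_-)+g$. Then, with $\alpha=C\varepsilon\ell^{3/2}h^{-1/2}$,*

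$$
\mathbb E_a\,\mathsf d_\alpha\big(\mathcal L(y\mid\mathcal G_a),\mathcal N(0,\delta\,\mathrm{Id})\big)\le C\varepsilon^{13}.
$$

*Proof.* Translate and rescale so that $I_-=[0,1]$ and $Z_0=0$. The jumps are now bounded by $\tau=\varepsilon/\sqrt h\le\ell^{-3/2}$.

Let $Q=[Z]$ be the matrix quadratic variation. The entries of $Q_t-t\,\mathrm{Id}$ are $(\mathcal F_t)$-martingales with jumps at most $\tau^2$ and bracket at most $q\tau^2$. By Freedman's inequality, for a suitable $C_1$ the event

$$
\Omega_0=\Big\{\sup_{t\le1}|Q_t-t\,\mathrm{Id}|\le C_1\tau\sqrt\ell\Big\}
$$

satisfies $\mathbb P_a(\Omega_0^c)\le C\varepsilon^{13}$. Let $T$ be the first time this bound is exceeded, capped at $1$. For $t\le T$, the matrix $\Sigma_t=2\,\mathrm{Id}-Q_t$ lies between $\frac12\mathrm{Id}$ and $2\,\mathrm{Id}$, and $A_t=\operatorname{tr}Q_t\le2q$.

Let $\phi_\Sigma$ be the density of $\mathcal N(0,\Sigma)$, and set $P_t(x)=\phi_{\Sigma_t}(x-Z_t)$. Since $\partial_\Sigma\phi=\frac12\nabla^2\phi$, the continuous second-order terms cancel in Itô's formula. Up to time $T$, the process $P_t(x)$ is therefore a $(\mathcal G_t)$-martingale plus a sum of jump remainders

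$$
J_t=G(1)-G(0)-G'(0),\qquad G(r)=\phi_{\Sigma_{t-}-r^2zz^\top}(x-Z_{t-}-rz),\quad z=\Delta Z_t .
$$

The same identity gives $G''(0)=0$. For $r\in[0,1]$, differentiating the Gaussian density and using $\tau\sqrt\ell\le1$ gives

$$
|G'''(r)|\le C|z|^3\big(\ell^{3/2}G(1)+\psi(x-Z_t)\big),\qquad\psi(v)=e^{-|v|^2/8}1_{\{|v|>12\sqrt\ell\}}.
$$

The first term covers the case $|x-Z_t|\le12\sqrt\ell$, in which $G(r)\le CG(1)$. Note that $\int\psi\le C\varepsilon^{13}$. With $\alpha_0=C\tau\ell^{3/2}\le C$, Taylor's formula yields

$$
|J_t|\le\big(\alpha_0P_t(x)+C\psi(x-Z_t)\big)\Delta A_t .
$$

Apply $d(LP)=L_-\,dP+P\,dL$ to $L=e^{-2\alpha_0A}$ and to $L=e^{2\alpha_0A}$. As $2\alpha_0\Delta A\le1$, in each case the term $P\,dL$ absorbs the first part of the bound on $J$. Thus $\bar P(x)=\mathbb E[P_T(x)\mid\mathcal G_a]$ satisfies

$$
e^{-4q\alpha_0}\bar P\le\phi_{2\mathrm{Id}}+\Psi,\qquad e^{4q\alpha_0}\bar P\ge\phi_{2\mathrm{Id}}-\Psi,
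$$

where $\Psi(x)=C\,\mathbb E[\int_0^T\psi(x-Z_t)\,dA_t\mid\mathcal G_a]$ has integral at most $C\varepsilon^{13}$. Hence $\mathsf d_{C\alpha_0}(\bar P,\phi_{2\mathrm{Id}})\le C\varepsilon^{13}$.

The conditional density of $y$ is $\mathbb E[\phi_{\mathrm{Id}}(x-Z_1)\mid\mathcal G_a]$. On $\Omega_0$ we have $T=1$, and $|\log(\phi_{\Sigma_1}/\phi_{\mathrm{Id}})|\le C\alpha_0$ on the ball of radius $12\sqrt\ell$. Both densities have mass at most $C\varepsilon^{13}$ outside that ball. By (D1),

$$
\mathsf d_{C\alpha_0}\big(\mathcal L(y\mid\mathcal G_a),\bar P\big)\le C\varepsilon^{13}+2\,\mathbb P(\Omega_0^c\mid\mathcal G_a).
$$

Now apply (D2) and take $\mathbb E_a$. ∎

Call an event associated with $I$ *likely* if its complement has $\mathbb P_a$-probability at most $C\varepsilon^{12}$ almost surely.

**Proposition 7.** *For a suitable $\rho=C\varepsilon\ell^3$, define $m$ by $\rho^2\le2^{-m}<2\rho^2$. Every $I$ of level at most $m$ carries a Brownian motion $W^I$, with $W^I_a=0$, such that:*

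1. *$W^I$ is $\mathcal F_b$-measurable and independent of $\mathcal G_a$.*
2. *With $r^I=Z(I)-W^I_b$, the event $|r^I|\le\rho$ is likely.*
3. *If the level is less than $m$ and $w$ is the concatenation of $W^{I_-}$ and $W^{I_+}$, then $|W^I-w|_H\le\rho/\sqrt\delta$ is likely.*

*Proof.* We will apply Lemma 4 to $\mathcal F_b$-measurable variables, conditioning on $\mathcal G_a$ and possibly on another $\mathcal F_b$-measurable variable. The individual noise after $b$ is independent of $\mathcal F_b$. So these conditional laws, and the variables produced by the lemma, can be taken $\mathcal F_b$-measurable.

*Step 1: endpoints.* Define $m_0$ by $\varepsilon^2\ell^3\le2^{-m_0}<2\varepsilon^2\ell^3$. We construct $g^I\sim\mathcal N(0,\delta\,\mathrm{Id})$, independent of $\mathcal G_a$, going from level $m_0$ to level $0$.

At level $m_0$, generate $g^I$ from $U_I$ alone. Freedman's inequality gives $|Z(I)-g^I|\le C\varepsilon\ell^2$ except with $\mathbb P_a$-probability $C\varepsilon^{13}$.

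At a coarser level, put $y=Z(I_-)+g^{I_+}$. Lemmas 6 and 4, using $U_I$, give $g^I$ with $|g^I-y|\le C\varepsilon\ell^{3/2}$ except with $\mathbb P_a$-probability $C\varepsilon^{13}$. The residuals $r^I=Z(I)-g^I$ satisfy

$$
r^I=r^{I_+}+(y-g^I).
$$

Only one of the two halves appears on the right, so $r^I$ is a sum of at most $m_0+1\le C\ell$ errors. Hence, with $\rho_0=C\varepsilon\ell^{5/2}$, the events $|r^I|\le\rho_0$ and $|g^I-y|\le\rho_0$ are likely. Set $\rho=60\rho_0\sqrt\ell$, so that $m\le m_0$.

*Step 2: paths.* We construct $W^I$ with $W^I_b=g^I$. At level $m$, add to the linear path with endpoint $g^I$ a Brownian bridge generated from $U'_I$.

At a coarser level, $w$ is a Brownian motion independent of $\mathcal G_a$. Put

$$
w^*_t=w_t+r^{I_-}\frac{(t-s)_+}{b-s}.
$$

Its endpoint is $y$. When $|r^{I_-}|\le\rho_0$, the shift has Cameron–Martin norm at most $\vartheta=\rho_0\sqrt{2/\delta}$. Let $\alpha=6\vartheta\sqrt\ell\le1$.

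Given $\mathcal G_s$, the shift is deterministic and acts only on the Brownian motion $W^{I_+}$. On $\{|r^{I_-}|\le\rho_0\}$, the Cameron–Martin formula therefore gives

$$
\mathsf d_\alpha\big(\mathcal L(w^*\mid\mathcal G_s),\mathcal L(w\mid\mathcal G_s)\big)\le2\Phi(-\alpha/\vartheta+\vartheta/2)\le2\varepsilon^{12}.
$$

By (D1),

$$
\mathbb E_a\,\mathsf d_\alpha\big(\mathcal L(w^*\mid\mathcal G_a),\text{Wiener measure}\big)\le C\varepsilon^{12}.\tag{4}
$$

Decompose $w^*$ into its endpoint $y$ and its bridge $\beta_t=w^*_t-y(t-a)/\delta$. In these coordinates Wiener measure is a product $\gamma_1\otimes\gamma_2$. By (D1), the bound (4) also holds between $\mathcal L(y\mid\mathcal G_a)\otimes\gamma_2$ and $\gamma_1\otimes\gamma_2$. Then (D2) and (D3) give

$$
\mathbb E_a\,\mathsf d_{2\alpha}\big(\mathcal L(\beta\mid\mathcal G_a,y),\gamma_2\big)\le C\varepsilon^{12}.
$$

Lemma 4, using $U_I'$, produces a Brownian bridge $\beta'$, independent of $(\mathcal G_a,y)$, such that $|\beta-\beta'|_H\le6\alpha$ is likely. The variable $U_I$ is independent of $(\beta',\mathcal G_a,y)$, so $\beta'$ is also independent of $(\mathcal G_a,g^I)$.

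Thus $W^I_t=\beta'_t+g^I(t-a)/\delta$ has property 1, and property 2 holds by Step 1. On a likely event,

$$
|W^I-w|_H\le6\alpha+|g^I-y|/\sqrt\delta+\vartheta\le38\,\vartheta\sqrt\ell\le\rho/\sqrt\delta .\qquad∎
$$

We record two consequences. The conditional fourth moments of $\sup_I|Z-Z_a|$ and $\sup_I|W^I|$ are bounded. By Cauchy–Schwarz, the complement of a likely event contributes at most $C\varepsilon^6$ to their second moments. Therefore

$$
\mathbb E_a r^I=0,\qquad\mathbb E_a|r^I|^2\le C\rho^2\le C\delta.\tag{5}
$$

For $k\le m$, define $Z^{(k)}$ on each level-$k$ interval by

$$
Z^{(k)}_t=Z_a+W^I_t+r^I1_{\{t=b\}}.
$$

Put $Z^{(m+1)}=Z$ and $\eta^k=Z^{(k+1)}-Z^{(k)}$. Then $\eta^k$ vanishes on the level-$k$ grid.

For $k<m$ and $t\in[a,b)$, we have $\eta^k_t=w_t-W^I_t+r^{I_-}1_{\{t\ge s\}}$, so $\sup_I|\eta^k|\le2\rho$ is likely. For $k=m$, Freedman's inequality shows that $\sup_I|\eta^m|\le C\rho\sqrt\ell$ is likely. Summing the exceptional contributions over at most $\varepsilon^{-2}$ intervals per level, we get

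$$
\sum_{k=0}^m\big\|\sup_t|\eta^k_t|\big\|_{L^2}\le C\rho\ell.\tag{6}
$$

## 4. Transfer to the particle systems

### 4.1 A common notation

We write both models as an equation $(E_\zeta)$ driven by the individual noises and by a martingale $\zeta$, which enters through a term $\Gamma(X_{t-})\,d\zeta_t$.

**Case A.** The state is $x=(x^1,\dots,x^N)$, with empirical measure $\mu_x$. Equation $(E_\zeta)$ is the first line of (1), with $\sigma_2\,dS$ replaced by $\Gamma^i\,d\zeta$, where

$$
\Gamma^i(x)=\sigma_2(x^i,\mu_x(\varphi))\,\mu_x(f)^{1/2}.
$$

Put $|x|=(N^{-1}\sum_i|x^i|^2)^{1/2}$, $x'=x$ and $x''=0$.

**Case B.** The state is $x=(x^0,x^1,\dots,x^N)$, and the potentials are $V^i=X^0+X^i$. Equation $(E_\zeta)$ is

$$
dX^0_t=\Big(\frac1N\sum_jf(V^j_{t-})\Big)^{1/2}d\zeta_t,\qquad
dX^i_t=\sigma_0(V^i_t)\,dt-V^i_{t-}\int1_{\{z\le f(V^i_{t-})\}}\bar\pi^i(dt,dz).
$$

Put $|x|=|x^0|+N^{-1}\sum_{i\ge1}|x^i|$, $x'=(x^0,0,\dots,0)$ and $x''=x-x'$. Since a neuron does not receive its own spike, we allow in $(E_Z)$, and only there, the additional term

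$$
-N^{-1/2}\int u\,1_{\{z\le f(V^i_{t-})\}}\,\pi^i(dt,dz,du)\quad\text{in }dX^i_t,\ i\ge1.\tag{7}
$$

In both cases the entries of $\Gamma$ are bounded and $\Gamma''=0$. Since the square root is Lipschitz on matrices $\ge f_*\mathrm{Id}$, we also have $|(\Gamma(x)-\Gamma(y))z|\le C|x-y||z|$.

Let $p_0=1$, $p_i=1/N$ for $i\ge1$, and $|x|_2^2=\sum_ip_i|x^i|^2$, summing over the coordinates present. Each coefficient of coordinate $i$ is bounded by $C(1+|x^i|+|x|_2)$. For the jump coefficients, this holds in $L^2$ and $L^4$ of the intensity.

Consequently, a solution with Brownian $\zeta$, started at a deterministic point $x$, satisfies

$$
\sum_ip_i\big(\mathbb E\sup_t|X^i_t|^4\big)^{1/2}\le C(1+|x|_2^2).\tag{8}
$$

To see this, put $v_i(t)=(\mathbb E\sup_{r\le t}|X^i_r|^4)^{1/2}$ and $\bar v=\sum_ip_iv_i$. Burkholder's inequality gives $v_i^2\le C(1+|x^i|^4+\int(v_i^2+\bar v^2))$. Gronwall's lemma gives $v_i\le C(1+|x^i|^2+(\int\bar v^2)^{1/2})$. Sum with weights $p_i$, square, and apply Gronwall's lemma again.

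For an $\mathcal F_b$-measurable path $e$ on $I$ with $e_a=0$, let $\|e\|_I$ be the norm $|\cdot|$ of the vector $(\sup_I|e^i|)_i$. Define the seminorm

$$
\mathsf n_I(e)=\delta^{-1/2}\big\|\,\|e\|_I\big\|_{L^2}+\delta^{-1}\big\|\,|\mathbb E_ae'_b|+\mathbb E_a\|e''\|_I\big\|_{L^2}.
$$

If $\mathcal E$ starts at $0$ and has increments $e^I$ on the level-$k$ intervals, then

$$
\mathbb E\|\mathcal E\|^2_{[0,j\delta]}\le C\delta\sum_{I\subset[0,j\delta]}\mathsf n_I(e^I)^2.\tag{9}
$$

For $\mathcal E'$ on the grid, apply Doob's inequality in each coordinate to the centred increments, and Cauchy–Schwarz to the conditional means. Between grid points, bound the largest squared oscillation by the sum of the squared oscillations. For $\mathcal E''$, apply the same decomposition to the real sum $\sum_I\|(e^I)''\|_I$.

### 4.2 Stability for jointly adapted drivers

Call an $\mathcal F_a$-measurable starting point $x$ *admissible* if $\mathbb E|x|_2^2\le C$.

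**Lemma 8.** *Let $\zeta,\tilde\zeta$ be martingales on $I$ starting at $0$, in a filtration that contains $\mathcal F_a$ and in which the individual noises keep their independent increments. Suppose that their brackets have trace at most $q\,dt$, and that the bracket of $\zeta-\tilde\zeta$ has trace at most $q\theta^2dt$. Let $X,\tilde X$ solve $(E_\zeta),(E_{\tilde\zeta})$ from admissible points $x,\tilde x$. Then*

$$
e=(X-x)-(\tilde X-\tilde x)-\Gamma(x)(\zeta-\tilde\zeta)
$$

*satisfies $\mathsf n_I(e)\le C\lambda$, where $\lambda=\|x-\tilde x\|_{L^2}+\theta\sqrt\delta+N^{-1/2}$.*

*Proof.* Put $D_t=\|X-\tilde X\|_{[a,t]}$. The common drivers contribute to $e$ the martingale

$$
\int(\Gamma(X_-)-\Gamma(\tilde X_-))\,d\tilde\zeta+\int(\Gamma(X_-)-\Gamma(x))\,d(\zeta-\tilde\zeta).
$$

Since $\mathbb E|X_t-x|^2\le C\delta$, Doob's inequality bounds its mean square norm on $[a,t]$ by $C\int_a^t\mathbb ED_r^2\,dr+C\theta^2\delta^2$. We claim that

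$$
\begin{aligned}
\mathbb E\|e\|_{[a,t]}^2&\le C\int_a^t\mathbb ED_r^2\,dr+C\theta^2\delta^2+C\delta/N,\\
|\mathbb E_ae_b'|+\mathbb E_a\|e''\|_I&\le C\delta\,(\mathbb E_aD_b+N^{-1/2}).
\end{aligned}\tag{10}
$$

In Case A this follows from (A1) and Doob's inequality, because only the drift contributes to the conditional mean.

In Case B we use

$$
\int_0^\infty\big|v1_{\{z\le f(v)\}}-\tilde v1_{\{z\le f(\tilde v)\}}\big|\,dz\le f^*|v-\tilde v|+|\tilde v|\,|f(v)-f(\tilde v)|\le C|v-\tilde v|.\tag{11}
$$

The last step uses the bound on $f$ if $|v-\tilde v|\ge|\tilde v|/2$, and the bound on $f'$ otherwise.

Now $\|e''\|_{[a,t]}$ is at most the average over $i\ge1$ of the total variation of $e^i$. By (11), the compensator of this increasing process has density at most $C(D_t+N^{-1/2})$, where $N^{-1/2}$ accounts for (7). Different $\pi^i$ have no common jump times, so its martingale part has variance at most

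$$
CN^{-2}\sum_i\int_I\mathbb E\big(1+|V^i_t|^2+|\tilde V^i_t|^2\big)dt\le C\delta/N .
$$

Also $\mathbb E_ae'_b=0$. This proves (10).

Finally, $D_t\le|x-\tilde x|+\|e\|_{[a,t]}+C\sup_I|\zeta-\tilde\zeta|$. Gronwall's lemma gives $\mathbb ED_b^2\le C\lambda^2$. Insert this into (10). ∎

### 4.3 Replacing $Z$ by a Brownian motion

**Proposition 9.** *Assume (Z) with $N^{-1/2}\le\varepsilon\le\varepsilon_0$. Let $W=W^{[0,1]}$, which is independent of $\mathcal G_0$. Let $X$ solve $(E_Z)$ and let $\bar X$ solve $(E_W)$, with the same admissible initial point and the same individual noises. Then*

$$
\big\|\,\|X-\bar X\|_{[0,1]}\big\|_{L^2}\le C\varepsilon\ell^4 .
$$

*In Case A this also holds for the Euler schemes of step $2^{-n}$, uniformly in $n$.*

*Proof.* Let $Y_I(x,w)$ be the solution on $I$ started at $x$ and driven by a Brownian motion $w$ independent of $\mathcal G_a$. We regard it as a fixed measurable function of $x$, $w$ and the individual noises on $I$. Put

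$$
\mathcal R_I(x,w)=Y_I(x,w)-x-\Gamma(x)w,\qquad F_I(x)_t=Y_I(x,W^I)_t-x+\Gamma(x)r^I1_{\{t=b\}}.
$$

For $k\le m$, define $X^{(k)}_0=X_0$ and $X^{(k)}=X^{(k)}_a+F_I(X^{(k)}_a)$ on each level-$k$ interval. Put $X^{(m+1)}=X$.

Linear growth and (5) give

$$
\mathbb E_a|F_I(x)_b|_2^2\le C\delta(1+|x|_2^2),\qquad|\mathbb E_aF_I(x)_b|_2\le C\delta(1+|x|_2).
$$

Hence $\mathbb E|X_b^{(k)}|_2^2\le(1+C\delta)\mathbb E|X_a^{(k)}|_2^2+C\delta$, and all starting points used below are admissible. Lemma 8 with $\theta=0$, together with (5), gives

$$
\mathsf n_I\big(F_I(x)-F_I(\tilde x)\big)\le C\big(\|x-\tilde x\|_{L^2}+\rho\big).\tag{12}
$$

*Step 1: the local error.* Fix $I$ of level $k\le m$ and put $x=X^{(k+1)}_a$. We claim that

$$
e:=X^{(k+1)}-x-\Gamma(x)(Z^{(k+1)}-Z_a)-\mathcal R_I(x,W^I)\quad\text{satisfies}\quad\mathsf n_I(e)\le C\rho.\tag{13}
$$

If $k=m$, apply Lemma 8 twice with $\tilde\zeta=0$ and $\theta=1$: once with $\zeta=Z-Z_a$ and once with $\zeta=W^I$, each in its own filtration. Subtracting gives (13), because $\sqrt\delta\le2\rho$.

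Let $k<m$, and let $w$ be the concatenation from Proposition 7. Write $e=e^{(1)}+e^{(2)}$, where

$$
\begin{aligned}
e^{(1)}_t&=X^{(k+1)}_t-Y_I(x,w)_t-\Gamma(x)\big(r^{I_-}1_{\{t\ge s\}}+r^{I_+}1_{\{t=b\}}\big),\\
e^{(2)}&=\mathcal R_I(x,w)-\mathcal R_I(x,W^I).
\end{aligned}
$$

The path $e^{(1)}$ vanishes on $I_-$. Put $y=Y_I(x,w)_s$ and $\tilde y=y+\Gamma(x)r^{I_-}$. On $I_+$,

$$
e^{(1)}=\big[Y_{I_+}(\tilde y,W^{I_+})-\tilde y\big]-\big[Y_{I_+}(y,W^{I_+})-y\big]+(\Gamma(\tilde y)-\Gamma(x))\,r^{I_+}1_{\{t=b\}}.
$$

Since $\|\tilde y-y\|_{L^2}\le C\rho$, Lemma 8 bounds the seminorm of the difference of the two brackets by $C\rho$. By (5), the last term is centred given $\mathcal F_s$ and has $L^2$ norm at most $C\rho\|\tilde y-x\|_{L^2}\le C\rho\sqrt\delta$. The tower property then gives $\mathsf n_I(e^{(1)})\le C\rho$.

For $e^{(2)}$, note that $w$ and $W^I$ are both Brownian motions given $\mathcal G_a$. So $\mathbb E_ae^{(2)}_b=0$. Let

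$$
\theta=\rho/\sqrt\delta\le1,\qquad\Omega_I=\{|w-W^I|_H\le\theta\},\qquad e^\theta=\mathcal R_I(x,w)-\mathcal R_I(x,w_\theta).
$$

The drivers $w$ and $w_\theta$ are martingales in a common filtration, and their difference has bracket $2(1-\cos\theta)\,\mathrm{Id}\,dt\le\theta^2\,\mathrm{Id}\,dt$. Lemma 8 gives $\mathsf n_I(e^\theta)\le C\rho$.

Conditioning on $\mathcal G_a$ fixes $x$ and the individual noises. Apply Lemma 5 under this conditioning, to the two pseudometrics obtained by measuring differences of $\mathcal R_I(x,\cdot)$ and of $\mathcal R_I(x,\cdot)''$ in $\|\cdot\|_I$. We get

$$
\mathbb E_a\big[\|e^{(2)}\|_I^2;\Omega_I\big]\le8\,\mathbb E_a\|e^\theta\|_I^2,\qquad
\mathbb E_a\big[\|(e^{(2)})''\|_I;\Omega_I\big]\le8\,\mathbb E_a\|(e^\theta)''\|_I .
$$

Since $\Omega_I$ is likely, (8) and Cauchy–Schwarz in each coordinate give

$$
\mathbb E_a\big[\|e^{(2)}\|_I^2;\Omega_I^c\big]\le C\varepsilon^6(1+|x|_2^2).
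$$

Thus $\mathsf n_I(e^{(2)})\le C\rho+C\varepsilon^3/\delta\le C\rho$, which proves (13).

*Step 2: summation.* Let $\Delta=X^{(k+1)}-X^{(k)}$. On each level-$k$ interval,

$$
\Delta_t=\Delta_a+e^I_t+\Gamma(X^{(k+1)}_a)\,\eta^k_t,\qquad e^I=F_I(X_a^{(k+1)})-F_I(X_a^{(k)})+e.
$$

By (12) and (13), $\mathsf n_I(e^I)\le C(\|\Delta_a\|_{L^2}+\rho)$. Since $\eta^k$ vanishes on the grid, $\Delta$ agrees there with the process $\mathcal E$ of (9). So (9) and the discrete Gronwall lemma give $\mathbb E\|\mathcal E\|_{[0,1]}^2\le C\rho^2$. Therefore

$$
\big\|\,\|X^{(k+1)}-X^{(k)}\|_{[0,1]}\big\|_{L^2}\le C\rho+C\big\|\sup_t|\eta^k_t|\big\|_{L^2}.\tag{14}
$$

Sum over $0\le k\le m$, using $m\le C\ell$ and (6). Finally, $X^{(0)}-\bar X=\Gamma(X_0)r^{[0,1]}1_{\{t=1\}}$ has $L^2$ norm at most $C\rho$. The total is at most $C\rho\ell=C\varepsilon\ell^4$.

*Step 3: Euler schemes.* Now the coefficients are frozen at the preceding point of the level-$n$ grid. On intervals of level at most $n$ this point belongs to the interval, so the flow property, (8) and Lemma 8 hold with the same proofs. This settles the case $n\ge m$.

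If $n<m$, use (14) only for $k<n$. On each level-$n$ interval, $X-X^{(n)}=\Gamma(X_a)(Z-Z^{(n)})$, and (6) bounds this last difference by $C\rho\ell$. ∎

## 5. Proofs of Theorems 1 and 2

**The law of large numbers.** We use the classical synchronous coupling [12]. Construct the limit system with the same $W$, initial values and individual noises as $\bar X$. In Case B, write it in the coordinates of Section 4.1 and call it $\hat X$ as well.

The limit particles are i.i.d. given $W$. So their empirical averages of $f$ and $\varphi$ differ from the conditional means by at most $CN^{-1/2}$ in $L^2$, uniformly in time. Thus $\hat X$ solves $(E_W)$ up to coefficient errors of this size. The computation leading to (10) gives $\mathbb ED_t^2\le C\int_0^t\mathbb ED_r^2\,dr+C/N$ for $D_t=\|\bar X-\hat X\|_{[0,t]}$. Hence

$$
\big\|\,\|\bar X-\hat X\|_{[0,1]}\big\|_{L^2}\le CN^{-1/2}.\tag{15}
$$

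**Proof of Theorem 1.** Put $Z^*=\int\mu_{t-}(f)^{-1/2}dS_t$, so that $X$ solves $(E_{Z^*})$. The increments of $\bar B^j,M^j$ after $t$ are independent of $\mathcal G_t$. Hence $Z^*$ is a martingale with bracket $t\,\mathrm{Id}$ in both filtrations.

If $\bar c=0$, Lévy's characterisation shows that $Z^*$ is a Brownian motion independent of $\mathcal G_0$. Then (15), with $W=Z^*$, proves the claim.

In general, put $\varepsilon=R/\sqrt{f_*N}$. We may assume $\varepsilon\le\varepsilon_0$, since otherwise the second moment bounds suffice. Let $Z^>$ be the compensated part of $Z^*$ coming from $\bar c\,1_{\{|\bar c|>R\}}$. Its bracket is $\Theta_t\,dt$, with $\operatorname{tr}\Theta_t\le\Lambda(R)/f_*$. Add an independent Brownian motion $B'$ to the filtration and set

$$
Z=Z^*-Z^>+\int\Theta_t^{1/2}dB'_t .
$$

This process satisfies (Z), and $\operatorname{tr}\langle Z-Z^*\rangle_1\le2\Lambda(R)/f_*$. Since $\Gamma$ is bounded, Doob's inequality and Gronwall's lemma show that the solutions of $(E_Z)$ and $(E_{Z^*})$ differ by at most $C\Lambda(R)^{1/2}$ in the norm of (15).

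Combine this with Proposition 9 and (15), noting that $\ell\le\log N$. Every step applies equally with frozen coefficients. The rate $N^{1/p-1/2}\log^4N$ follows by taking $R=N^{1/p}$. ∎

**Proof of Theorem 2.** We first make the marks bounded without changing their first two moments. Using extra randomness if needed, choose for a mark $u$ an event $A$ of probability $N^{-6}$ containing $\{|u|>C_2\log N\}$, with $C_2$ large. On $A$, replace $u$ by

$$
\mathbb E[u\mid A]\pm\operatorname{Var}(u\mid A)^{1/2},
$$

with an independent fair sign. The new mark has mean $0$ and variance $1$. The exponential moment gives $\mathbb E[u^2\mid A]\le C\log^2N$, so the new mark is bounded by $C\log N$.

Do this independently for each mark. Only atoms with $z\le f^*$ matter, so the old and new systems coincide except with probability $CN^{-5}$. Both have bounded second moments in the supremum norm, so their $\mathbb W_1$ distance is at most $CN^{-5/2}$. They have the same limit equation.

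For the new system, put

$$
S=N^{-1/2}\sum_{j=1}^N\int u\,1_{\{z\le f(V^j_{t-})\}}\,d\pi^j,\qquad Z=\int\Big(\frac1N\sum_jf(V^j_{t-})\Big)^{-1/2}dS_t .
$$

Then $X^0=S$ and $X^i=V^i-S$ solve $(E_Z)$ with the term (7). The $(\mathcal F_t)$-bracket of $Z$ is $t$.

Given $\mathcal I$ and the initial values, the marks are still independent and centred. Each jump of $Z$ is the current mark times a bounded function of the earlier marks. So $Z$ is a $(\mathcal G_t)$-martingale, and (Z) holds with $\varepsilon=CN^{-1/2}\log N$.

For large $N$, Proposition 9 and (15) finish the proof. The remaining values of $N$ are absorbed in the constant. ∎

## 6. Proof of Theorem 3

In (a) and (b), take $d=q=1$, $X^i=S$ and $\bar\sigma=0$.

**(a)** We use the classical Erdős–Rényi increment argument. Let $\bar c=1$ and let $\bar\nu$ be a probability measure. Then $\hat X^i=W$, and $\sqrt N\,S$ is a compensated Poisson process of rate $N$.

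Put $h=\log N/(4N)$. Every increment of $S$ over time $h$ is at least $-\log N/(4\sqrt N)$. An increment of $W$ over time $h$ is below $-\log N/(2\sqrt N)$ with probability $\Phi(-\sqrt{\log N})$. Since $h^{-1}\Phi(-\sqrt{\log N})\to\infty$, this happens on one of $\lfloor1/h\rfloor$ disjoint intervals with probability tending to $1$. On that event $\sup|S-W|\ge\log N/(8\sqrt N)$, under any coupling.

**(b)** Let $\bar c(u)=u$, and let $\bar\nu$ be the probability measure with $\bar\nu((r,\infty))=r^{-p}$ for $r\ge1$. With probability $1-e^{-1}$, the process $S$ has a jump of size at least $N^{1/p-1/2}$. The limit is continuous, so the claim follows.

**(c)** We let the skewness of the jumps depend on the position, in the spirit of Bolthausen's examples for the martingale central limit theorem [13]. Put $\epsilon=N^{-1/2}$ and

$$
\kappa(t,x)=\sin(2^jx)\quad\text{when }4^{-j-1}<1-t\le4^{-j},\quad j\ge0,
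$$

with $\kappa=0$ for other $t$. Take $X^i_t=(t,S_t)$ and $\bar\sigma=0$, and let $\bar\nu$ be uniform on $[0,1]$. Set $\bar c=1$ if $u\le(1+\kappa)/2$, and $\bar c=-1$ otherwise.

Then $f=1$ and $\hat X^i_t=(t,W_t)$. The system exists, because between its finitely many jumps it follows an ODE with a bounded vector field that is Lipschitz in $x$, locally uniformly in $t<1$.

The generator of $S$ is

$$
\tfrac12g''+\tfrac\epsilon6\kappa g'''+O(\epsilon^2\|g^{(4)}\|_\infty).
$$

It also differs from $\frac12g''$ by at most $\frac\epsilon6\|g'''\|_\infty$. For $\omega\ge0$, let $\chi_\omega(t)=\mathbb E\cos(\omega S_t)-e^{-\omega^2t/2}$. Duhamel's formula gives $|\chi_\omega(t)|\le\epsilon\omega/3$, and

$$
\chi_\omega(1)=\frac{\epsilon\omega^3}6\int_0^1e^{-\omega^2(1-t)/2}\,\mathbb E[\kappa(t,S_t)\sin(\omega S_t)]\,dt+O(\epsilon^2\omega^2).\tag{16}
$$

At time $t$, the frequency $\omega'$ of $\kappa$ is at most $(1-t)^{-1/2}$. By the bound on $\chi$, the expectation in (16) equals

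$$
\tfrac12\big(e^{-(\omega-\omega')^2t/2}-e^{-(\omega+\omega')^2t/2}\big)+O\big(\epsilon\omega+\epsilon(1-t)^{-1/2}\big).
$$

The error term contributes $O(\epsilon^2\omega^2)$ to (16). The main term is nonnegative. If $\omega=2^k$ with $k\ge1$, it is at least $1/4$ on the interval where $\omega'=\omega$, which has length $\frac34\omega^{-2}$. Hence, for large $N$,

$$
\chi_{2^k}(1)\ge c_0\epsilon2^k\qquad\text{for }1\le k\le K:=\lfloor\tfrac14\log_2N\rfloor .
$$

So $G(x)=\sum_{k=1}^K2^{-k}\cos(2^kx)$ satisfies $\mathbb EG(S_1)-\mathbb EG(W_1)\ge c_0\epsilon K$.

Let $\mathcal M$ be the uncentred Hardy–Littlewood maximal function of $G'$. Then $|G(x)-G(y)|\le|x-y|\,\mathcal M(y)$. We have $\int_0^{2\pi}|G'|^2=\pi K$, and $W_1$ modulo $2\pi$ has a bounded density. The $L^2$ maximal inequality on the circle therefore gives $\mathbb E\,\mathcal M(W_1)^2\le CK$. By Cauchy–Schwarz, every coupling satisfies

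$$
\|S_1-W_1\|_{L^2}\ge c_0\epsilon\sqrt K .
$$

**The neuron model.** With probability tending to $1$, the path $V^1$ has at least $c_0N$ jumps of size at least $c_0N^{-1/2}$. The number of jumps of $\hat V^1$ is dominated by a Poisson variable of mean $f^*$. So, under any coupling and with probability tending to $1$, one of these jumps of $V^1$ occurs at a continuity point of $\hat V^1$. This forces $\sup|V^1-\hat V^1|\ge c_0/(2\sqrt N)$. The same holds for every neuron. ∎
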